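# Simple $p$-adic Lie groups from two commutator identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace, Minasyan and Osin used small cancellation theory to construct a continuum of second countable, topologically simple $p$-adic Lie groups with abelian Lie algebra, in every positive dimension. We give a short, self-contained proof of their theorem, based on two identities between explicit permutations. The same argument determines which groups occur as open subgroups of such simple groups.

## 1. Introduction

A non-trivial topological group is *topologically simple* if it has no proper non-trivial closed normal subgroup. We give a new proof of the following theorem [2, Theorem 1.2], which answered a question of Caprace and Monod [3, Problem 2.1].

**Theorem A (Caprace–Minasyan–Osin).** *For each prime $p$ and each integer $d\ge 1$, there is a continuum of abstract isomorphism classes of second countable, topologically simple $p$-adic Lie groups of dimension $d$ whose Lie algebras are abelian.*

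**Previous work.** Willis [9] constructed non-discrete topologically simple groups with abelian compact open subgroups, but they are not $p$-adic Lie groups. Glöckner [4] used amalgamated products to construct $p$-adic Lie groups with trivial adjoint representation and no non-trivial abelian subnormal subgroup.

The only earlier proof of Theorem A that I know is the one in [2]. It develops small cancellation theory for central extensions of acylindrically hyperbolic groups. This yields a chain of finitely generated perfect groups, each simple modulo its centre, with prescribed centres and centralizers. The Lie group is the closure of the union of the chain in its automorphism group. That proof also uses Hall's solvable groups with large centre and Camm's continuum of finitely generated simple groups.

**What is new.** We start with a group that already contains $\mathbb Z_p^d$ and enlarge it while keeping $\mathbb Z_p^d$ open. No completion is taken, so we need neither finite generation nor upper bounds on centralizers. Each enlargement is made by adjoining explicit permutations, so it is automatically an embedding and no normal form theorem is needed.

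Section 2 is the whole proof of Theorem A. It uses no result from the literature.

Section 3 is not needed for Theorem A. It recovers further properties established in [2], and proves the following statements, which I have not found elsewhere.

**Theorem B.** *Let $p$ be a prime and $d\ge1$.*

1. *A topological group is isomorphic to an open subgroup of a group as in Theorem A if and only if it is second countable, it has an open subgroup isomorphic to $\mathbb Z_p^d$, and each of its elements has open centralizer.*
2. *Let $H$ be a second countable, totally disconnected, locally compact group in which the elements with open centralizer are dense. Then $H$ is an open subgroup of a second countable, topologically simple, locally compact group.*
3. *There is an abstractly simple $p$-adic Lie group of dimension $d$ with abelian Lie algebra. No such group is second countable.*

**Sources of the ideas.** Building a simple group as the union of a tower of embeddings is a classical method, stemming from Higman, Neumann and Neumann [6]. Identity (3) below is the wreath product trick of B. H. Neumann and H. Neumann [8]. The counting step is a variant of the usual argument from the existence of a continuum of finitely generated groups [7].

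We write $[a,b]=aba^{-1}b^{-1}$. Permutations act on the left.

## 2. Proof of Theorem A

Let $V=\mathbb Z_p^d$ and $V_n=p^n\mathbb Z_p^d$ for $n\ge0$. We write these groups multiplicatively.

In a group containing $V$, call an element *quasi-central* if it centralizes some $V_n$. The quasi-central elements form a subgroup containing $V$. Call a group $H\ge V$ *admissible* if it is generated by $V$ and countably many quasi-central elements.

Thus every element of an admissible group is quasi-central. The group $V\times R$ is admissible for every countable group $R$, and the union of an ascending sequence of admissible groups is admissible.

**Lemma 1.** *An admissible group $H$ is a second countable $p$-adic Lie group with $V$ as an open subgroup. In particular it has dimension $d$ and abelian Lie algebra. Moreover, $[H,H]$ is countable.*

*Proof.* Each $V_n$ has finite index in $V$, so a quasi-central element has finitely many $V$-conjugates. The $V$-conjugates of the countably many given generators therefore generate a countable subgroup $\Gamma$ normalized by $V$, and $H=\Gamma V$. Hence every $V_n$ has countable index in $H$.

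Make $H$ a manifold by declaring each coset $gV$ open, with chart $gv\mapsto v$. Another choice of $g$ changes the chart by a translation. This manifold is Hausdorff and second countable. Any two elements $g,h\in H$ centralize a common $V_n$, and then
$$
(gv)(hw)^{-1}=gh^{-1}\cdot vw^{-1},\qquad [gv,hw]=[g,h]\qquad\text{for } v,w\in V_n. \tag{1}
$$
The first formula shows that the group operations are analytic. The second shows that the commutator map is locally constant on the second countable space $H\times H$, so it takes countably many values. ∎

The next lemma is the main step.

**Lemma 2.** *Let $H$ be admissible and let $D\subseteq H$ be countable. There is an admissible group $H^+\ge H$ such that $D\subseteq[H^+,H^+]$, and every normal subgroup of $H^+$ that meets $H$ non-trivially contains $D$.*

*Proof.* Regard $H$ as a group of permutations of $H\times\mathbb Q$ through the faithful action $h(x,q)=(hx,q)$.

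Since $V_n$ has countable index, we can label its right cosets by distinct rational numbers. That is, we can choose $f_n\colon H\to\mathbb Q$ with
$$
f_n(x)=f_n(y)\iff V_nx=V_ny .
$$
For each $g\in H\setminus V_n$ that normalizes $V_n$, put
$$
\delta_{n,g}(x)=f_n(gx)-f_n(x).
$$
This function vanishes nowhere, because $g\notin V_n$. It satisfies $\delta_{n,g}(vx)=\delta_{n,g}(x)$ for $v\in V_n$, because $g$ normalizes $V_n$. It depends only on $n$ and the coset $V_ng$, so there are only countably many such functions.

For all $n\ge 0$, all $g$ as above, and all $h\in D$, define permutations of $H\times\mathbb Q$ by
$$
\begin{aligned}
s(x,q)&=(x,\;q+1), &\qquad t_n(x,q)&=(x,\;q+f_n(x)),\\
m_{n,g}(x,q)&=(x,\;\delta_{n,g}(x)\,q), &\qquad c_h(x,q)&=(h^{\lfloor q\rfloor}x,\;q).
\end{aligned}
$$
These form a countable set of quasi-central permutations. Indeed, $s$ centralizes $V$, both $t_n$ and $m_{n,g}$ centralize $V_n$, and $c_h$ centralizes every $V_k$ that $h$ centralizes. So the group $H^+$ generated by $H$ and these permutations is admissible.

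We have two identities:
$$
[g^{-1},t_n]=m_{n,g}\,s\,m_{n,g}^{-1}, \tag{2}
$$
$$
[c_h,s]=h. \tag{3}
$$
For (2), both sides send $(x,q)$ to $(x,\;q+f_n(gx)-f_n(x))$. For (3), the left side sends $(x,q)$ to $(h^{\lfloor q\rfloor-\lfloor q-1\rfloor}x,\;q)=(hx,q)$.

By (3), $D\subseteq[H^+,H^+]$. Now let $N$ be a normal subgroup of $H^+$ containing some $g\in H\setminus\{1\}$. For large $n$, the element $g$ normalizes $V_n$ and lies outside it. Then $s\in N$ by (2), and so $D\subseteq N$ by (3). ∎

**Proposition 3.** *Let $H$ be admissible and let $R\subseteq H$ be countable. Then $H$ is an open subgroup of a topologically simple admissible group $G$ with $R\subseteq[G,G]$.*

*Proof.* Put $H_0=H$. Given $H_i$, choose a countable dense subset $D_i\subseteq H_i$ containing $R$, and let $H_{i+1}$ be the group that Lemma 2 gives for $H_i$ and $D_i$. The union $G=\bigcup_i H_i$ is admissible, each $H_i$ is an open topological subgroup of $G$, and $R\subseteq[G,G]$.

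Let $N$ be a non-trivial closed normal subgroup of $G$. For all large $i$ it meets $H_i$ non-trivially, so $N\cap H_{i+1}$ contains $D_i$. Since $N$ is closed, it contains $H_i$. Hence $N=G$. ∎

Taking $H=V$ already gives one group as in Theorem A. It remains to count.

*Proof of Theorem A.* Say that a triple $(a,b,z)$ of elements of a group *encodes* the set
$$
\{k\in\mathbb Z : [z^kaz^{-k},b]\ne1\}.
$$
Every $S\subseteq\mathbb Z$ is encoded by a triple of permutations of $\mathbb Z\times\{1,2,3\}$: let $z(k,j)=(k+1,j)$, let $a$ swap $(0,1)$ with $(0,2)$, and let $b$ swap $(k,2)$ with $(k,3)$ for every $k\in S$. Put $R_S=\langle a,b,z\rangle$.

Apply Proposition 3 to $H=V\times R_S$ and $R=R_S$, and call the result $G_S$. By Lemma 1, $G_S$ is a second countable, topologically simple $p$-adic Lie group of dimension $d$ with abelian Lie algebra.

If $G_T$ is abstractly isomorphic to $G_S$, then $T$ is encoded by a triple in $[G_S,G_S]$. This group is countable, so for a given $S$ there are only countably many such $T$. Hence the groups $G_S$, for $S\subseteq\mathbb Z$, fall into $2^{\aleph_0}$ abstract isomorphism classes. ∎

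## 3. Complements

### 3.1. Open subgroups

*Proof of Theorem B(1).* A group with the three listed properties is admissible, and its topology is the one in Lemma 1. So Proposition 3 applies to it.

Conversely, let $G$ be as in Theorem A. Since $p$-adic Lie groups with isomorphic Lie algebras are locally isomorphic [1, Ch. III, §4], $G$ has an open subgroup isomorphic to $\mathbb Z_p^d$. The elements with open centralizer form a normal subgroup containing it. This normal subgroup is open, hence closed, hence equal to $G$. So $G$ has the three properties, and they pass to open subgroups. ∎

In particular, every group as in Theorem A is admissible.

### 3.2. Further properties

Proposition 3 with $H=V\times R$ shows that every countable group $R$ is a discrete subgroup of a group as in Theorem A. This fact and the properties below were proved in [2, Theorem 4.6 and Corollary 1.3] for the examples constructed there. The properties below turn out to hold for all groups as in Theorem A.

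Following Glöckner [5], a $p$-adic Lie group is *extraordinary* if its adjoint representation is trivial, each closed subnormal subgroup is open or discrete, and each open subnormal subgroup has non-discrete derived subgroup.

**Proposition 4.** *Let $G$ be a topologically simple admissible group, and let $G'=[G,G]$.*

1. *$G'$ is countable, dense and simple, and it lies in every non-trivial normal subgroup. In particular, $G$ is not abstractly simple.*
2. *$G$ is not compactly generated.*
3. *For every Hausdorff topological field $F$, every continuous homomorphism $\rho\colon G\to\mathrm{GL}_r(F)$ is trivial.*
4. *The finitely generated centreless subgroups of $G$ are discrete and fall into countably many isomorphism classes.*
5. *$G$ is extraordinary.*

*Proof.* No $V_n$ is central in $G$, since otherwise $V_{n+1}$ would be a proper non-trivial closed normal subgroup. In particular, $G'\neq1$.

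(1) A non-trivial normal subgroup $N$ is dense. The commutator map is locally constant, so it takes all its values on $N\times N$. Thus $G'\le N$. The group $G'$ is itself dense, and it is countable by Lemma 1, hence proper. For $k\in G$ the centralizer $C_G(k)$ is open, so $G=G'\,C_G(k)$. Therefore every normal subgroup of $G'$ is normal in $G$, and $G'$ is simple.

(2) A compact set lies in finitely many cosets of $V$, so it centralizes some $V_n$. It therefore cannot generate $G$.

(3) If $\rho$ is non-trivial, it is injective. The centralizers of the groups $\rho(V_n)$ in the matrix algebra $M_r(F)$ form an ascending chain of subspaces whose union contains $\rho(G)$. This chain stabilizes, so some $V_n$ is central in $G$, a contradiction.

(4) A finitely generated subgroup $K$ centralizes some $V_n$. If $K$ is centreless, then $K\cap V_n=1$. So $K$ is discrete and embeds in $C_G(V_n)/V_n$. Each of these quotients is countable, and so has countably many finitely generated subgroups.

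(5) The adjoint representation is trivial because all centralizers of elements are open. Taking closures in a subnormal series shows that the only closed subnormal subgroups are $1$ and $G$. Finally, $G'$ is dense in the non-discrete group $G$, so it is not discrete. ∎

Apart from the assertions about Lie structure, Lemmas 1 and 2, Proposition 3 and Proposition 4(1)–(4) hold with the same proofs for $V=\mathbb Z_{p_1}^d\times\dots\times\mathbb Z_{p_t}^d$ and $V_n=(p_1\cdots p_t)^nV$. This gives the examples with several primes that also appear in [2, Theorem 4.6]. The description of the examples in [2] as groups of locally inner automorphisms belongs to that construction, and we do not claim it for ours.

### 3.3. Two variations

*Proof of Theorem B(2).* By van Dantzig's theorem, $H$ has a compact open subgroup $V$. Let $(V_n)$ be a descending base of identity neighbourhoods consisting of open normal subgroups of $V$. Define "quasi-central" and "admissible" as in Section 2, using these groups. Elements of $V$ need no longer be quasi-central, but the quasi-central ones are dense in $V$. The group $H$ is admissible, because each of the countably many cosets of $V$ contains a quasi-central element.

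Let $K$ be any admissible group. Each element of $K$ normalizes $V_n$ for all large $n$, since this holds for the generators. So the $V_n$ form a base of identity neighbourhoods for a Hausdorff group topology on $K$, in which $V$ is compact and open. As in Lemma 1, $K=\Gamma V$ for a countable group $\Gamma$ of quasi-central elements. Hence $K$ is second countable, and its quasi-central elements are dense.

The proof of Lemma 2 now applies word for word, provided that $D$ consists of quasi-central elements. Repeat the proof of Proposition 3 with $R=\varnothing$, choosing each countable dense set $D_i$ to consist of quasi-central elements. ∎

*Proof of Theorem B(3).* Return to $V=\mathbb Z_p^d$. In the definition of admissibility and in Lemma 2, replace "countable" by "of cardinality at most $2^{\aleph_0}$". The proof of Lemma 1 shows that an admissible group in this sense has cardinality $2^{\aleph_0}$ and is a $p$-adic Lie group with open subgroup $V$. The proof of Lemma 2 holds with $\mathbb R$ in place of $\mathbb Q$.

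In the tower of Proposition 3 we may now take $H_0=V$ and $D_i=H_i$. Every non-trivial normal subgroup of the union, closed or not, then contains $H_i$ for all large $i$. So the union is abstractly simple.

A second countable example would be admissible in the original sense by §3.1, contradicting Proposition 4(1). ∎
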